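# A short proof of the Altshuler–Shklovskii formulas for random band matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Knowles computed the mesoscopic density–density correlation of unimodular random band matrices in two long papers. We give a short, self-contained proof of their main theorem in every dimension, for both symmetry classes, and on their full range of scales. The proof also removes their upper bound on the system size and gives an explicit error term.

## 1. Results

### The model

Let $\mathbb T=(\mathbb Z/L\mathbb Z)^d$ and $N=L^d$. Write $x\sim y$ if $1\le|x-y|\le W$ in the periodic Euclidean distance. This *band graph* is regular of degree $M\asymp W^d$. Put $q=M-1$.

Let $A$ be Hermitian, with $A_{xy}=0$ unless $x\sim y$. The entries on distinct edges are independent, and uniform on $\{\pm1\}$ (if $\beta=1$) or on the unit circle (if $\beta=2$). Set
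$$H=A/\sqrt q,\qquad P_{xy}=\mathbf 1(x\sim y)/M,\qquad \mathcal I=M/q,\qquad S=\mathcal I P .$$

Fourier transforms are normalized by $\phi(x)=\int\hat\phi(t)e^{-itx}dt$. The test functions $\phi_1,\phi_2$ are real, are normalized by $\int\phi_i=2\pi$, and satisfy one of two conditions:

* **(C1)** both equal $2/(1+x^2)$;
* **(C2)** both are Schwartz functions.

Condition (C2) is the class of smooth, rapidly decaying functions of [EK2], where smoothness is used in the form that $\hat\phi$ decays faster than any power [EK2, Appendix A].

Fix $\kappa>0$ and $\rho\in(0,1/3)$. Let $\eta=M^{-\rho}$ and $E_1,E_2\in[-1+\kappa,1-\kappa]$, and define
$$f_i(x)=\eta^{-1}\phi_i\Big(\frac{x-E_i}{\eta}\Big),\qquad Y_i=\frac1N\operatorname{Tr}f_i(H/2),\qquad \nu(E)=\frac2\pi\sqrt{1-E^2}.$$
In terms of the Chebyshev coefficients $a_n(f)=\frac1\pi\int_0^\pi f(\cos\theta)\cos n\theta\,d\theta$, set
$$\mathcal V=\sum_{n\ge3}n\,a_n(f_1)\,a_n(f_2)\operatorname{Tr}P^n,\qquad 
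\Theta=\frac2\beta\Big(\frac WL\Big)^d\frac{\mathcal V}{\mathbb EY_1\,\mathbb EY_2}.\tag{1}$$

**Theorem 1.** *Fix $d\ge1$ and $\mu\in(\rho,1/3)$. As $W\to\infty$, uniformly in $L\ge W^{1+d/6}$ and in $E_1,E_2$, we have $\mathbb EY_i=2\pi\nu(E_i)+O(\eta)$ and*
$$\frac{\operatorname{Cov}(Y_1,Y_2)}{\mathbb EY_1\,\mathbb EY_2}=\frac1{(LW)^d}\Big(\Theta+O(M^{3\mu-1})\Big).$$
*The leading term defined in [EK2], with cutoff exponent $\mu$, equals $\Theta+O(M^{3\mu-1})$.*

For the asymptotics of $\Theta$, let $E=(E_1+E_2)/2$ and $\omega=E_2-E_1\in[0,c_*]$, where $c_*=c_*(\kappa)$ is small. Write $\nu=\nu(E)$ and
$$C_d=\frac{(d+2)^{d/2}}{2\beta\pi^{2+d}\nu^4},\qquad K_1=-\frac\pi{\sqrt2},\quad K_2=0,\quad K_3=\sqrt2\,\pi^2 .$$

**Theorem 2.** *Under the same assumptions, the following hold for some $c>0$.*

*(i) Let $\omega=0$. For $d\le3$,*
$$\Theta=C_d\,(\eta/\nu)^{d/2-2}\Big(\int_{\mathbb R}|t|^{1-d/2}\,\overline{\hat\phi_1(t)}\,\hat\phi_2(t)\,dt+O(M^{-c})\Big).$$
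*For $d=4$, $\Theta=2C_4(|\log\eta|+O(1))$.*

*(ii) Let $\eta\le M^{-\tau}\omega$ for a fixed $\tau>0$. For $d\le3$,*
$$\Theta=C_d\,\pi^{-d/2}(\omega/\nu)^{d/2-2}\big(K_d+O(\sqrt\omega+M^{-c})\big).$$
*For $d=4$, $\Theta=2C_4(|\log\omega|+O(1))$. For $d=2$, more precisely,*
$$\Theta=\frac{8}{\beta\pi^5\nu^4}\Big(\mathbf 1_{\rm(C1)}\frac{\pi\nu\eta}{\omega^2+4\eta^2}-\frac{|\log\omega|}3+O(1)\Big).$$

### Previous work

These power laws were predicted by Altshuler and Shklovskii [AS] and proved by Erdős and Knowles [EK1, EK2]. Their main theorem [EK2, Theorem 2.2] is the covariance formula of Theorem 1 with error $O(M^{-c_0}R_2(\omega+\eta))$, where $c_0>0$ and
$$R_2(s)=1+\mathbf 1(d=1)s^{-1/2}+\mathbf 1(d=2)|\log s|.$$
It also assumes $L\le W^C$, or $L\le\exp(W^c)$ for analytic test functions.

Theorem 2 is [EK2, Theorems 2.3 and 2.4]. For $d=4$ and $\omega=0$, the arXiv statement of their Theorem 2.3 has an extra factor $2$. Our constant is the one given by their Proposition 3.3, from which that statement is derived.

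I know of no other proof. Louis [Lo] refines the asymptotics of the leading term, taking the Erdős–Knowles theorem as input. Local laws for band matrices now reach much smaller scales (see for example [ER]), but I know of no derivation of this covariance formula from them.

### What is new

Theorem 1 contains [EK2, Theorem 2.2]. It has no upper bound on $L$, no factor $R_2$, and no smallness condition on $\omega$, and it allows any $c_0<1-3\rho$. The main contribution is the proof, which is shorter for three reasons.

1. **There are no tails.** The traces used in [EK1, EK2] count closed walks with a tail. The two tails enlarge each diagram by $\eta^{-2}$ in absolute value, and this loss must be recovered by cancellation, even in the error terms. We use Chebyshev polynomials of the first kind, whose traces have no tails.
2. **One counting inequality handles all coincidences.** Lemma 6(ii) replaces the halving partitions, the refinement algorithm and the eight-step resummation of [EK2, Section 4]. The diagram estimates then use cancellation only once, along one edge.
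3. **No spectral estimates are needed.** The count that bounds large diagrams also truncates the expansion and gives the mean. We use neither a bound on $\|H\|$ nor a local semicircle law.

Several ingredients are known. The trace formula is that of Ihara and Bass [B], used for magnetic graphs and random matrices in [OGS, JS]. Reducing walks to diagrams goes back to [FS, So]; see also [LZ]. The exponent $1/3$ comes from the same count of diagrams as in [EK1]. The expression "time times return probability" in (1) is the semiclassical prediction of [AIS].

No result of [EK1, EK2] is used. We do not treat the further extensions outlined in Sections 5 and 6 of [EK2] (general entries, higher correlations, the mean-field regime).

**Conventions.** Constants may depend on the fixed parameters and test functions, and $W$ is large. *Negligible* means $O(M^{-D})$ for every $D$. Put
$$n_*=\lfloor M^\mu\rfloor,\qquad \varepsilon=n_*^3/M,\qquad a_n=a_n(f_1),\qquad b_n=a_n(f_2).$$
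Then $\eta^{-1}\le n_*\le(L/W)^2$, and $\mathcal I^n=1+O(n/M)$ for $n\le n_*$.

## 2. Preliminaries

### The trace formula

A closed walk $\gamma=(x_j)_{j\in\mathbb Z/n\mathbb Z}$ in the band graph is *nonbacktracking* if $x_{j-1}\ne x_{j+1}$ for every $j$ modulo $n$. Let $A_\gamma=\prod_jA_{x_jx_{j+1}}$, and let $X_n=q^{-n/2}\sum_\gamma A_\gamma$, summed over these walks. The $X_n$ are real, and $X_1=X_2=0$. Define $T_n$ by $T_n(\cos\theta)=\cos n\theta$.

**Lemma 3.** *For $n\ge1$,*
$$\tau_n:=\operatorname{Tr}2T_n(H/2)=X_n-N(M-2)\,q^{-n/2}\,\mathbf 1(n\text{ even}).$$

*Proof.* Using directed edges as indices, define
$$U_{(x,y),y}=1,\qquad U'_{y,(y,z)}=A_{yz},\qquad R_{(x,y),(y,x)}=A_{yx},$$
with all other entries zero. Then $B=UU'-R$ satisfies $\operatorname{Tr}B^n=q^{n/2}X_n$. Also $R^2=1$, $U'U=A$, $U'RU=M$ and $\det(1+uR)=(1-u^2)^{NM/2}$. Hence
$$\det(1-uB)=\det(1+uR)\det\big(1-uU'(1+uR)^{-1}U\big)=(1-u^2)^{N(M-2)/2}\det(1-uA+qu^2).$$
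Take logarithms and compare coefficients, using $-\log(1-2xz+z^2)=\sum_{n\ge1}2T_n(x)z^n/n$ with $z=\sqrt q\,u$. ∎

### Chebyshev coefficients

Let $f=f_i$. Both $|f|$ and $\eta|f'|$ are at most $C\eta/((x-E_i)^2+\eta^2)$, and $E_i$ lies in the bulk. This bound and an integration by parts give
$$|a_n(f)|\le C,\qquad |a_n(f')|\le C/\eta,\qquad 2n\,a_n(f)=a_{n-1}(f')-a_{n+1}(f').\tag{2}$$
We use the Jacobi–Anger expansion and the standard Bessel bounds [DLMF, §§10.12, 10.14], valid for all real $x$ and $t$:
$$e^{-itx}=J_0(t)+\sum_{n\ge1}(-i)^nJ_n(t)\,2T_n(x),\qquad |J_n(t)|\le\min\{1,(2|t|/n)^n\}.\tag{3}$$
Thus $a_n(f)=(-i)^n\int\hat fJ_n$, where $\hat f(t)=e^{iE_it}\hat\phi_i(\eta t)$. Splitting this integral at $|t|=n/4$ gives $|a_n(f)|\le C_D\eta^{-1}(2^{-n}+(\eta n)^{-D})$. Since $\mu>\rho$, it follows that
$$|a_n(f)|\le C_D\,n^{-D}\qquad\text{for } n\ge n_*/2\text{ and every }D.\tag{4}$$

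### The random walk

The eigenvalues of $P$ are $\hat P(p)=M^{-1}\sum_{1\le|x|\le W}e^{ip\cdot x}$, for $p\in\frac{2\pi}L\mathbb Z^d\cap[-\pi,\pi)^d$. We have
$$|\hat P(p)|\le1-c\min\{1,W^2|p|^2\}\qquad(p\in[-\pi,\pi]^d).\tag{5}$$
Indeed, the cube $\{1,\dots,r\}^d$ with $r=\lfloor W/\sqrt d\rfloor$ contains a fixed fraction of the summands. For each $j$, its contribution to the sum has modulus at most
$$r^{d-1}\Big|\frac{\sin(rp_j/2)}{\sin(p_j/2)}\Big|\le r^d\big(1-c\min\{1,r^2p_j^2\}\big).$$

**Lemma 4.** *The spectrum of $P$ lies in $[-1+c,1]$, and $(P^\ell)_{xy}\le1/M$ for all $\ell\ge1$. Moreover,*
$$\frac1N\operatorname{Tr}|P|^\ell\le\frac C{M\sqrt\ell}\quad(2\le\ell\le n_*),\qquad (P^\ell)_{xy}\le\frac C{M\sqrt\ell}\quad(1\le\ell\le n_*).$$

*Proof.* The first claim follows from (5), since $\hat P(p)\ge0$ when $W|p|\le1$. The second holds because $P$ is stochastic with entries at most $1/M$. By (5) and $\operatorname{Tr}P^2=N/M$,
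$$\frac1N\operatorname{Tr}|P|^\ell\le\frac1N\sum_pe^{-c\ell W^2|p|^2}+\frac{(1-c)^{\ell-2}}M\le\Big(\frac1L+\frac C{W\sqrt\ell}\Big)^d+\frac{(1-c)^{\ell-2}}M .$$
Now use $L\ge W\sqrt\ell$. Finally, $(P^\ell)_{xy}\le N^{-1}\operatorname{Tr}|P|^\ell$ by Fourier inversion. ∎

**Lemma 5.** *Let $K$ be a connected multigraph with spanning tree $\mathcal T$. Attach to each edge $e$ a real symmetric translation-invariant matrix $Z_e$. Then*
$$\Big|\sum_{x:V(K)\to\mathbb T}\ \prod_{e=uv}(Z_e)_{x_ux_v}\Big|\le N\prod_{e\in\mathcal T}\|Z_e\|\prod_{e\notin\mathcal T}z_e,\qquad z_e=\frac1N\operatorname{Tr}|Z_e| .$$
*If all the matrices have nonnegative entries, one may instead take $z_e=\max_{x,y}(Z_e)_{xy}$.*

*Proof.* Expand each $Z_e$ with $e\notin\mathcal T$ in plane waves. Its coefficients have absolute sum $z_e$. For fixed momenta, every vertex carries a plane wave. Summing over the label of a leaf of $\mathcal T$ produces an eigenvalue of the matrix on its edge and passes the plane wave to its neighbour. Repeat until one vertex is left. The last sum has modulus at most $N$.

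In the nonnegative case, bound the entries outside $\mathcal T$ by their maxima and sum over the leaves in the same way. The row sums of $Z_e$ equal $\|Z_e\|$. ∎

## 3. Gluings

Take two oriented polygons with $n$ and $m$ sides, each with a distinguished corner, its *root*. A *gluing* $G$ pairs up the $n+m$ sides and identifies the two sides in each pair. The identification is head to tail if $\beta=2$, and may be in either direction if $\beta=1$.

The result is a multigraph with $s=(n+m)/2$ edges. It carries two closed walks, which together traverse each edge twice. Around a vertex, corners and half-edges alternate in a single cycle. In particular, a walk turns back exactly at the vertices of degree one. Call $G$ *admissible* if it is connected and has no vertex of degree one.

A *labelling* of $G$ is a map $V(G)\to\mathbb T$ that sends edges to edges of the band graph. Equivalently, it is a pair $(\gamma,\gamma')$ of closed walks in the band graph that is *compatible* with $G$, meaning that identified corners receive the same site. Define
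$$w(G)=q^{-s}\,\#\{\text{labellings of }G\}=\sum_{x:V(G)\to\mathbb T}\ \prod_{e=uv}S_{x_ux_v},$$
$$\tilde w(G)=q^{-s}\sum_{(\gamma,\gamma')}\frac{\mathbb E[A_\gamma A_{\gamma'}]-\mathbb EA_\gamma\,\mathbb EA_{\gamma'}}{\#\{\text{gluings compatible with }(\gamma,\gamma')\}} .$$
The last sum runs over the labellings of $G$ in which both walks are nonbacktracking. Neither weight depends on the roots.

**Lemma 6.**

*(i) We have $0\le\tilde w\le w$ and $\operatorname{Cov}(X_n,X_m)=\sum_{G\text{ admissible}}\tilde w(G)$.*

*(ii) Let $G$ be admissible and simple, with degrees at most $3$, with $s\le n_*$ edges and $s-g$ vertices. Then*
$$w(G)-\tilde w(G)\le Cn_*NM^{-g-2}.$$

*(iii) We have $0\le\mathbb EX_n\le\sum w(G)$, summed over the admissible gluings of a single $n$-gon.*

*Proof.* Consider a product of entries of $A$. If its factors can be grouped into pairs $A_{xy}A_{yx}$, or also $A_{xy}A_{xy}$ when $\beta=1$, it is identically $1$. Otherwise it has mean zero.

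Hence the numerator in $\tilde w$ is $0$ or $1$. When it is $1$, a compatible gluing exists, and the denominator shares the term equally among all such gluings. Summing $\tilde w$ over all gluings therefore gives the covariance.

If $G$ is disconnected, then $A_\gamma=A_{\gamma'}=1$ and the numerator vanishes. If $G$ has a vertex of degree one, every labelling backtracks. This proves (i), and the same argument for one walk gives (iii).

For (ii), consider a labelling that is injective on edges. Every band edge that it uses is used exactly twice, so $G$ is the only compatible gluing. A backtracking step would be a pair of consecutive sides glued head to tail, creating a vertex of degree one, so there is none. By connectedness, $\gamma$ uses some edge exactly once, so $\mathbb EA_\gamma=0$. Such a labelling therefore contributes $q^{-s}$ to both $w$ and $\tilde w$.

It remains to count the other labellings. Label the vertices one at a time, so that each vertex after the first has an earlier neighbour. This gives at most $NM^{s-g-1}$ choices, and each vertex forced to repeat a specified earlier label saves a factor $M$.

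If two adjacent edges have the same image, one label is forced. There are at most $Cs$ such pairs. If two disjoint edges have the same image, two labels are forced, in one of two ways. Thus
$$w-\tilde w\le q^{-s}NM^{s-g-1}\Big(\frac{Cs}M+\frac{s^2}{M^2}\Big)\le Cn_*NM^{-g-2}.\qquad∎$$

### Cycles

If all degrees of an admissible gluing equal two, it is a cycle and each walk goes around it once. So $n=m$. There are exactly $2n/\beta$ such gluings, and each has $w=\operatorname{Tr}S^n$.

For a single $n$-gon there is at most one cycle gluing. Its walk goes around twice, and $w=\operatorname{Tr}S^{n/2}$.

### Kernels

A *kernel* is a connected gluing $K$ with all degrees at least three. Let $n_K,m_K$ be the sizes of its polygons. Given positive integers $\ell=(\ell_e)$, let $K_\ell$ be the gluing obtained by subdividing each edge $e$ into $\ell_e$ edges. Its polygon sizes satisfy $n(\ell)+m(\ell)=2|\ell|$, where $|\ell|=\sum_e\ell_e$, and
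$$w(K_\ell)=\sum_{x:V(K)\to\mathbb T}\ \prod_{e=uv}(S^{\ell_e})_{x_ux_v}.\tag{6}$$

Let $G$ be admissible and not a cycle. Each polygon has a corner at a vertex of degree at least three, since otherwise its walk would trace out a component that is a cycle. After we move the roots to such corners, $G$ becomes $K_\ell$ for a unique pair $(K,\ell)$.

There are $n_Km_K$ choices of these corners. Conversely, there are $n(\ell)m(\ell)$ possible positions for the original roots. Double counting gives, for every finitely supported $F$ that does not depend on the roots,
$$\sum_{G\text{ admissible, not a cycle}}F(G)=\sum_K\sum_\ell\frac{n(\ell)\,m(\ell)}{n_K\,m_K}\,F(K_\ell).\tag{7}$$
For a single polygon the same holds with the factor $n(\ell)/n_K$.

Suppose $K$ has $k$ edges and $v$ vertices, and put $g=k-v$. Since $3v\le2k$,
$$g\ge1,\qquad v\le2g,\qquad k\le3g.$$
The last two inequalities are equalities exactly when $K$ is cubic. A spanning tree contains $v-1$ edges and omits $g+1$. Lemmas 4 and 5 therefore give $w(K_\ell)\le\mathcal I^{|\ell|}NM^{-1-k/3}$ for every $\ell$.

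A kernel is determined by its polygon sizes, its pairing and its directions. So at most $2k\,(2k-1)!!\,2^k\le8^kk!$ kernels have $k$ edges. The number of $\ell$ with $|\ell|\le s$ is $\binom sk\le s^k/k!$. Hence, for one or two polygons and for every $s$,
$$\sum_{K\text{ with }k\text{ edges}}\ \sum_{|\ell|\le s}w(K_\ell)\le\mathcal I^s\,\frac NM\,\big(8sM^{-1/3}\big)^k\,\mathbf 1(k\le s).\tag{8}$$
Adding the cycles and using Lemma 6 and (7), we obtain for **all** $n\ge1$
$$0\le\mathbb EX_n\le n\Lambda_n\frac NM,\qquad\operatorname{Var}X_n\le2n^2\Lambda_n\frac NM,\qquad\Lambda_n:=\mathcal I^n\sum_{k=0}^n\big(8nM^{-1/3}\big)^k.\tag{9}$$
Here $\Lambda_n\le C$ for $n\le n_*$, and $\Lambda_n\le(n+1)(16n/n_*)^n$ for $n>n_*$.

## 4. The main estimate

**Proposition 7.**
$$\sum_{n,m\le n_*}a_nb_m\operatorname{Cov}(X_n,X_m)=\frac2\beta\,\mathcal V+O\Big(\varepsilon\frac NM\Big).$$

*Proof.* Expand the left side by Lemma 6(i) and (7). Every gluing that occurs has at most $n_*$ edges.

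**Cycles.** Those with $n\le2$ have $\tilde w=0$. For $n\ge3$, Lemma 6(ii) with $g=0$ and the bound $\operatorname{Tr}P^n\le N/M$ give
$$\tilde w=\operatorname{Tr}S^n+O(n_*N/M^2)=\operatorname{Tr}P^n+O(n_*N/M^2).$$
Multiply by $(2n/\beta)a_nb_n$ and sum over $3\le n\le n_*$. By (2) and (4), the result is $(2/\beta)\mathcal V+O(\varepsilon N/M)$.

**Large kernels.** Fix $k_0$ with $(1/3-\mu)k_0\ge2$. By (8), the kernels with more than $k_0$ edges contribute at most $Cn_*^2M^{-2}N/M\le C\varepsilon N/M$.

A bounded number of kernels remain. Fix one of them, and write $n=n(\ell)$ and $m=m(\ell)$. We must show that
$$\sum_{\ell:\ n,m\le n_*}n\,a_n\;m\,b_m\;\tilde w(K_\ell)=O(\varepsilon N/M).\tag{10}$$

**Kernels that are not cubic.** Take absolute values, use $\tilde w\le w$, and apply Lemmas 4 and 5 to (6). The sum over the length of a tree edge costs $Cn_*$. The sum over the length of any other edge costs $C\sqrt{n_*}/M$. Since $(g+1)/2\le g$, the total is at most
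$$C\,n_*^2\,N\,n_*^{v-1}\Big(\frac{\sqrt{n_*}}M\Big)^{g+1}\le C\,\frac NM\,\varepsilon^g\,n_*^{\,v+1-2g}.\tag{11}$$
This proves (10) when $v\le2g-1$.

**Cubic kernels.** Here $v=2g$, so we must improve (11) by one factor $n_*$.

*(a) Discard short edges.* Consider the terms with $\ell_e\le2$ for a given edge $e$. If $e$ is a loop, there is no nonbacktracking labelling, so $\tilde w=0$. Otherwise choose the spanning tree to contain $e$. The sum over $\ell_e$ then has two terms instead of $n_*$, which gives the required gain.

*(b) Replace $\tilde w$ by $w$.* When all $\ell_e\ge3$, the graph $K_\ell$ is simple and Lemma 6(ii) applies. There are at most $n_*^{3g}$ choices of $\ell$. The replacement therefore costs at most
$$Cn_*^2\cdot n_*^{3g}\cdot n_*NM^{-g-2}=C\varepsilon^{g+1}N/M .$$

*(c) Sum by parts along one edge.* We claim that some edge $e_0$ of $K$ is not a loop and is traversed twice by the same walk.

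If $K$ has a loop, take the other edge at its vertex. This is a cut edge, and a closed walk crosses a cut edge an even number of times. If $K$ has no loop, take any vertex. Two of its three corners belong to the same polygon, and we take the edge between them. This proves the claim.

By symmetry, assume that the first walk traverses $e_0$ twice. Fix all the other lengths. Then $m$ is fixed and $n=r+2j$, where $r$ is fixed and $j=\ell_{e_0}$ runs over an interval $3\le j\le j_1$ with $j_1\le n_*$. The sum $\sum_jn\,a_n\,w(K_\ell)$ is the expression (6), with the matrix on $e_0$ replaced by
$$Z=\sum_{j=3}^{j_1}(r+2j)\,a_{r+2j}\,S^j=\frac12\sum_{j=3}^{j_1}\big(a_{r+2j-1}(f_1')-a_{r+2j+1}(f_1')\big)S^j .$$
The second equality is (2).

For each eigenvalue $\lambda$ of $S$, the sequence $(\lambda^j)_{j\le n_*}$ has supremum and total variation at most $C$. Indeed, it is monotone and bounded if $\lambda\ge0$, and by Lemma 4 it decays geometrically if $\lambda<0$. Abel summation and (2) give
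$$\|Z\|\le C/\eta\le Cn_*.$$

Now apply the first form of Lemma 5, with a spanning tree containing $e_0$. All lengths are at least three, so Lemma 4 gives the same bounds as before for the other edges. In (11), the factor $n$ and the sum over $\ell_{e_0}$ together cost $n_*^2$. They now cost $\|Z\|\le Cn_*$. This proves (10). ∎

## 5. Proof of Theorem 1

### Truncation

For a complex random variable $F$, define the norm
$$\|F\|_*=N^{-1}|\mathbb EF|+N^{-1/2}\big(\mathbb E|F-\mathbb EF|^2\big)^{1/2}.$$
Lemma 3 and (9) give $\|\tau_n\|_*\le Cn\Lambda_n$. By (3),
$$\Delta(t):=\operatorname{Tr}e^{-itH/2}-NJ_0(t)-\sum_{n=1}^{n_*}(-i)^nJ_n(t)\,\tau_n=\sum_{n>n_*}(-i)^nJ_n(t)\,\tau_n .$$
For $|t|\le n_*/64$, the second expression gives the negligible bound
$$\|\Delta(t)\|_*\le C\sum_{n>n_*}n^2\Big(\frac{n_*}{32n}\Big)^n\Big(\frac{16n}{n_*}\Big)^n=C\sum_{n>n_*}n^22^{-n}.$$

For larger $t$ we use the Efron–Stein inequality [BLM, Theorem 3.1]. It states that $\mathbb E|F-\mathbb EF|^2\le\frac12\sum_e\mathbb E|F-F^{(e)}|^2$, where $F^{(e)}$ is obtained by resampling the independent variable indexed by $e$.

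Resampling one of the $NM/2$ edges changes $H$ by at most $4/\sqrt q$ in trace norm. By Duhamel's formula it changes $\operatorname{Tr}e^{-itH/2}$ by at most $2|t|/\sqrt q$. So $\|\operatorname{Tr}e^{-itH/2}\|_*\le1+2|t|$. The first expression for $\Delta$ now gives $\|\Delta(t)\|_*\le C(|t|+n_*^2)$ for all $t$.

Let $F_i=Na_0(f_i)+\sum_{n=1}^{n_*}a_n(f_i)\tau_n$. Then
$$NY_i-F_i=\int\hat f_i(t)\,\Delta(t)\,dt .$$
Since $\hat\phi_i$ decays rapidly and $\eta n_*\asymp M^{\mu-\rho}$, the two bounds on $\Delta$ show that $\|NY_i-F_i\|_*$ is negligible.

### Covariance and mean

We have $\|F_i\|_*\le Cn_*^2$. The Cauchy–Schwarz inequality, Lemma 3 and Proposition 7 therefore give
$$N^2\operatorname{Cov}(Y_1,Y_2)=\operatorname{Cov}(F_1,F_2)+O(NM^{-2})=\frac2\beta\,\mathcal V+O\Big(\varepsilon\frac NM\Big).\tag{12}$$
By Lemma 3 and (9),
$$\mathbb EY_i=a_0(f_i)-a_2(f_i)+O(n_*^2/M)=\int_{-1}^1f_i(x)\,\nu(x)\,dx+O(\eta),$$
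because $n_*^2/M\le M^{-1/3}\le\eta$.

The last integral is $2\pi\nu(E_i)+O(\eta)$. In case (C2) this follows from $|\nu(x)-\nu(E_i)|\le C|x-E_i|$. In case (C1) the integral is twice the imaginary part of the Stieltjes transform of $\nu$ at $E_i+i\eta$, and this transform continues analytically across $(-1,1)$.

Dividing (12) by $N^2\,\mathbb EY_1\mathbb EY_2$ proves the covariance formula of Theorem 1.

### Agreement with the leading term of Erdős and Knowles

Their leading term is (1) with $\mathcal V$ replaced by $\mathcal V_{\rm main}$ from [EK2, (3.23)]; see their Section 5.2 for the factor $2/\beta$. Writing $k$ for their $b_3+b_4$, the definition reads
$$\mathcal V_{\rm main}=\sum_{k\ge3}k\operatorname{Tr}S^k\sum_{j_1,j_2\ge0}\mathbf 1\big(k+j_1+j_2\le M^\mu/2\big)\prod_{i=1}^2\mathcal I^{j_i}\,u_{k+2j_i}(f_i),$$
$$u_n(f)=\sum_{r\ge0}q^{-r}\int_{|t|\le M^{\rho+\delta}}\hat f(t)\,\alpha_{n+2r}(t)\,dt,\qquad\alpha_n(t)=2(-i)^n\frac{n+1}t\,J_{n+1}(t),$$
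with a fixed $\delta>0$.

The Bessel recurrence gives $\alpha_n=(-i)^nJ_n-(-i)^{n+2}J_{n+2}$. So, up to a negligible error,
$$u_n=h_n-h_{n+2},\qquad h_n:=\sum_{r\ge0}q^{-r}a_{n+2r}(f)=a_n(f)+O(1/M).$$
If the indicator vanishes, one of the indices $k+2j_i$ exceeds $n_*/2$. By (4), we may therefore replace the indicator by the conditions $k,j_1,j_2\le n_*$. Abel summation gives, again up to a negligible error,
$$\sum_{j=0}^{n_*}\mathcal I^j(h_{k+2j}-h_{k+2j+2})=h_k+\sum_{j=1}^{n_*}(\mathcal I^j-\mathcal I^{j-1})h_{k+2j}=a_k(f)+O(n_*/M).$$
Finally, $\operatorname{Tr}S^k=(1+O(n_*/M))\operatorname{Tr}P^k$ and $\sum_{k\le n_*}k\operatorname{Tr}P^k\le n_*^2N/M$. Hence $\mathcal V_{\rm main}=\mathcal V+O(\varepsilon N/M)$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

What remains is a deterministic calculation. Since $\Theta$ does not depend on $\mu$, we may assume $\mu\le11\rho/10$. Put $\sigma=\sqrt{1-E^2}=\pi\nu/2$.

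### The return probability

For $2\le n\le n_*$,
$$(W/L)^d\operatorname{Tr}P^n=c_W\,n^{-d/2}\big(1+\chi/n+O(n^{-2})\big).\tag{13}$$
Here $c_W=(\frac{d+2}{2\pi})^{d/2}+O(1/W)$ and $\chi=O(1)$. For $d=2$, $\chi=-\frac13+O(1/W)$.

To prove (13), lift the walk to $\mathbb Z^d$. By Hoeffding's inequality, the probability that some coordinate has modulus at least $L$ at time $n$ is at most $2d\,e^{-L^2/(2nW^2)}$. This is negligible. So, up to a negligible error, the left side of (13) equals
$$(2\pi)^{-d}\int_{[-\pi W,\pi W]^d}\hat P(\xi/W)^n\,d\xi .$$
By (5) and Parseval's identity, the region outside a small fixed ball contributes $O(e^{-cn})$. Inside the ball,
$$\log\hat P(\xi/W)=-D_W|\xi|^2+Q(\xi)+O(|\xi|^6),$$
where $Q$ is a quartic form. The coefficients are within $O(1/W)$ of those for the uniform law on the unit ball. For that law the quadratic coefficient is $1/(2d+4)$, and for $d=2$ the quartic form is $-|\xi|^4/384$. Therefore
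$$\hat P(\xi/W)^n=e^{-nD_W|\xi|^2}\big(1+nQ(\xi)\big)+O\big(e^{-cn|\xi|^2}(n|\xi|^6+n^2|\xi|^8)\big).$$
Integrating gives (13).

Define $\mathcal S_s=\sum_{n\ge1}n^{s-1}a_nb_n$. By (2), (4), (13) and $\mathbb EY_i=4\sigma+O(\omega+\eta)$,
$$\Theta=\frac{c_W\,(1+O(\omega+\eta))}{8\beta\sigma^2}\Big(\mathcal S_{2-d/2}+\chi\,\mathcal S_{1-d/2}+O(1)\Big).\tag{14}$$
For $s<0$ we have $\mathcal S_s=O(1)$. It remains to evaluate $\mathcal S_s$ for $s\in\{0,\frac12,1,\frac32\}$.

### The case $\omega=0$

Let $E=\cos\theta$. In the integral defining $a_n(f_i)$, use the variable $y$ given by $x=E+\eta y$. The region $|y|>\eta^{-1/4}$ contributes $O(\eta^{1/4})$. On the rest,
$$\arccos x=\theta-\eta y/\sigma+O(\eta^{3/2}),\qquad\sqrt{1-x^2}=\sigma+O(\eta^{3/4}).$$
Hence, for $n\le n_*$,
$$a_n(f_i)=\frac2\sigma\operatorname{Re}\big[e^{-in\theta}\hat\phi_i(n\eta/\sigma)\big]+O(\eta^{1/4}).$$
Put $\psi_1=\overline{\hat\phi_1}\hat\phi_2$ and $\psi_2=\hat\phi_1\hat\phi_2$. The terms with $n>n_*$ are negligible, so
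$$\mathcal S_s=\frac2{\sigma^2}\operatorname{Re}\sum_{n\ge1}n^{s-1}\big[\psi_1(n\eta/\sigma)+e^{-2in\theta}\psi_2(n\eta/\sigma)\big]+O\Big(\eta^{1/4}\sum_{n\le n_*}n^{s-1}\Big).$$

The functions $x^{s-1}\psi_j(x\eta/\sigma)$ have total variation $O(1+\eta^{1-s})$ on $[1,\infty)$. Up to an error of this size, the first sum equals the corresponding integral. The second sum is of this size by Abel summation, since the partial sums of $e^{-2in\theta}$ are bounded by $1/\sigma$. Using $\psi_1(0)=1$ and $n_*\le\eta^{-11/10}$, we obtain
$$\mathcal S_0=\frac2{\sigma^2}|\log\eta|+O(1),\qquad 
\mathcal S_s=\frac1{\sigma^2}\Big(\frac\sigma\eta\Big)^s\Big(\int_{\mathbb R}|t|^{s-1}\psi_1(t)\,dt+O(\eta^{1/10})\Big)\quad(s>0).$$
Inserting these into (14) proves (i).

### The case $\eta\le M^{-\tau}\omega$

Let $\Psi_s(z)=\sum_{n\ge1}n^{s-1}e^{-nz}$, extended by continuity to $\operatorname{Re}z\ge0$, $0<|z|<2\pi$. The expansion of the polylogarithm [DLMF, 25.12.12] and the formula $\Psi_0(z)=-\log(1-e^{-z})$ give, uniformly for $|z|\le2\pi-c$,
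$$\Psi_s(z)=\Gamma(s)z^{-s}+O(1)\quad(s>0),\qquad\Psi_0(z)=-\log z+O(1).\tag{15}$$
We claim that
$$\begin{aligned}
\mathcal S_0&=2\sigma^{-2}|\log\omega|+O(1),\\
\mathcal S_s&=\sigma^{-2}(\sigma/\omega)^s\big(2\Gamma(s)\cos(\pi s/2)+O(\sqrt\omega+\eta/\omega)\big)\qquad(s>0),\\
\mathcal S_1&=\mathbf 1_{\rm(C1)}\,\frac2{\sigma^2}\,\frac{2\sigma\eta}{\omega^2+4\eta^2}+O(1).
\end{aligned}\tag{16}$$

*Case (C1).* Write $E_j+i\eta=\cos\vartheta_j$, with $0<\operatorname{Re}\vartheta_j<\pi$ and $\operatorname{Im}\vartheta_j<0$. The Fourier series of the Poisson kernel gives $a_n(f_j)=2\operatorname{Re}(e^{-in\vartheta_j}/\sin\vartheta_j)$. Thus
$$\mathcal S_s=2\operatorname{Re}\frac{\Psi_s(i(\vartheta_1-\bar\vartheta_2))}{\sin\vartheta_1\sin\bar\vartheta_2}+2\operatorname{Re}\frac{\Psi_s(i(\vartheta_1+\vartheta_2))}{\sin\vartheta_1\sin\vartheta_2}.$$
The second term is $O(1)$. In the first, the denominator is $\sigma^2(1+O(\omega))$, and
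$$i(\vartheta_1-\bar\vartheta_2)=\sigma^{-1}(2\eta+i\omega)(1+O(\omega)).$$
Now (15) gives (16).

*Case (C2).* Multiply $f_i$ by a smooth cutoff that equals $1$ for $|x-E_i|\le\omega/8$ and $0$ for $|x-E_i|\ge\omega/4$. Since $\omega/\eta\ge M^\tau$, this changes $f_i$ negligibly in $C^2$. It therefore changes $a_n(f_i)$ by a negligible multiple of $n^{-2}$, and $\mathcal S_s$ by a negligible amount.

The two supports are now disjoint, so Abel's limit theorem gives
$$\mathcal S_s=\frac1{2\pi^2}\int_0^\pi\!\!\int_0^\pi f_1(\cos\theta)f_2(\cos\theta')\operatorname{Re}\big[\Psi_s(i(\theta-\theta'))+\Psi_s(i(\theta+\theta'))\big]\,d\theta\,d\theta' .$$
By (15), the real part equals $\Gamma(s)\cos(\pi s/2)|\theta-\theta'|^{-s}+O(1)$ for $s>0$, and $-\log|\theta-\theta'|+O(1)$ for $s=0$. In particular it is bounded for $s=1$.

With $x=\cos\theta$ and $x'=\cos\theta'$, we have $\omega/2\le x'-x\le3\omega/2$ and
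$$\theta-\theta'=\sigma^{-1}(x'-x)(1+O(\omega)),\qquad d\theta\,d\theta'=\sigma^{-2}(1+O(\omega))\,dx\,dx'.$$
Since $\int|f_i(x)||x-E_i|\,dx=O(\eta)$, replacing $x'-x$ by $\omega$ costs $O(\omega^{-s}\eta/\omega)$. Also $\int f_i=2\pi$ up to a negligible error. This gives (16).

Finally, insert (16) into (14). For $d\le3$ and $s=2-d/2$ we have $2\Gamma(s)\cos(\pi s/2)=\pi^{-d/2}K_d$. In the refined formula for $d=2$, the relative errors $O(\omega+1/W)$ contribute $O(1)$, because $W^{-1}\le\eta\le\omega$. This proves (ii). ∎
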